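# Operational complementarity of quantum coherence in dense coding, teleportation and Bell-pair distillation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how much local coherence can be extracted from a shared state while it is used for dense coding or teleportation. For dense coding we find the exact rate region for every state. For teleportation we prove a relation in which one teleported qubit costs two bits of coherence, and we determine for every pure state when the usual one-for-one relation is attained. The main tool is a new entropic monotone. It also settles a question of Chitambar and Hsieh: local incoherent operations and classical communication cannot always turn all the entanglement of a pure state into Bell pairs. They can always recover two thirds of it, and this constant is optimal. For stabilizer states we determine all asymptotic conversion rates.

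## Introduction

Quantum coherence becomes a resource when the available operations cannot create superpositions of a fixed basis [1]. The relative entropy of coherence $C_{\rm re}$ is then the rate at which maximally coherent qubits can be distilled [2]. Dense coding and teleportation consume entanglement, which makes the local states mixed, so one expects these protocols to compete with local coherence.

Pan, Qiu and Liu [3] expressed this competition by two inequalities. For two $d$-dimensional systems, the dense coding capacity $\chi$ obeys

$$\chi(\rho_{AB})+C_{\rm re}(\rho_B)\le 2\log d. \tag{1}$$

For two qubits, they bounded the teleportation fidelity through the relation $E_F(\rho_{AB})+C_{\rm re}(\rho_A)\le\log d$ of Xi, Li and Fan [4], where $E_F$ is the entanglement of formation. A similar trade-off with the mutual information was recently tested experimentally [5]. These relations compare numbers computed from a state. They do not say whether both resources can be obtained from the same copies.

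That question belongs to the theory of local incoherent operations and classical communication (LICC) [6,7]. Such restrictions have been studied in assisted distillation [8], state merging and redistribution [9,10], and for wider classes of operations [11]. Dense coding with restricted encoders and decoders is treated in Ref. [12].

The closest work is that of Chitambar and Hsieh [6]. They considered distilling local coherence at rates $R_A,R_B$ together with Bell pairs $(|00\rangle+|11\rangle)/\sqrt2$ at rate $e$. Let the shared state be pure with entanglement entropy $E$, and let $X,Y$ be the outcomes of measuring it in the fixed bases. They proved

$$R_A+R_B\le H(X)+H(Y)-E,\qquad R_B+e\le H(Y), \tag{2}$$

and showed that $e=I(X{:}Y)$ is achievable. They left open whether $e=E$ is always achievable, and which coherence rates accompany the optimal $e$. To our knowledge both questions have remained open.

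In this paper we first turn Eq. (1) into an exact rate region. We then prove the new relation $R_A+R_B+3e\le H(X)+H(Y)+I(X{:}Y)$ and apply it to teleportation. Finally, we answer the first question of Ref. [6] in the negative, with the optimal constant, and the second for all stabilizer states.

## Results

Logarithms are to base two, and every system is finite-dimensional with a fixed basis. An operator is *incoherent* if it maps each basis vector to a multiple of a basis vector. An incoherent operation is an instrument whose Kraus operators are incoherent [1]. Examples are permutations, diagonal unitaries, discarding, and any measurement that destroys the measured system.

An LICC protocol consists of finitely many rounds of local incoherent operations and messages. If all outcomes are recorded, its Kraus operators have the form

$$K_m\otimes L_m,\qquad K_m=\sum_x k_m(x)|a_m(x)\rangle\langle x|,\qquad L_m=\sum_y l_m(y)|b_m(y)\rangle\langle y|. \tag{3}$$

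Any complete family of this form is called *separable incoherent* [7].

We have $C_{\rm re}(\rho_B)=H(Y)-S(\rho_B)$. We write

$$|+_G\rangle=G^{-1/2}\sum_{j}|j\rangle,\qquad |\Phi_D\rangle=D^{-1/2}\sum_j|jj\rangle .$$

A *cobit* is $|+_2\rangle$, and a *Bell pair* always means $|\Phi_2\rangle$ in the fixed bases. Nonnegative rates are *achievable* if they can be approached on $n\to\infty$ copies with fidelity tending to one.

We use two standard facts [13]. First, by Uhlmann's theorem and the Powers–Størmer inequality, the largest overlap between purifications of $\sigma,\tau\ge0$ is

$$\|\sqrt\sigma\sqrt\tau\|_1\ge\tfrac12\left({\rm tr}\,\sigma+{\rm tr}\,\tau-\|\sigma-\tau\|_1\right). \tag{4}$$

Second, the entropies of two $N$-dimensional states at trace distance $\delta$ differ by at most $\delta\log N+1$.

### Relating local coherence to the dense coding rate

Alice encodes one of $N=2^{nr}$ messages in $\rho_{AB}^{\otimes n}$ by a unitary $U_i$ on $A^n$, and sends $A^n$ to Bob. By an incoherent operation, Bob must output both the message and $|+_G\rangle$, with $G=2^{nR}$. Without the second requirement the capacity is [14]

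$$\chi=\log d+S(\rho_B)-S(\rho_{AB}),\qquad d=\dim A .$$

**Theorem 1.** For every state $\rho_{AB}$, the pair $(r,R)$ is achievable if and only if

$$r\le\chi,\qquad r+R\le\chi+C_{\rm re}(\rho_B). \tag{5}$$

*Proof.* The first inequality is necessary because $\chi$ is the capacity. For the second, let $\Lambda$ be Bob's channel. Put $\sigma=(I/d)\otimes\rho_B^{\rm diag}$ and

$$T=\frac1N\sum_iU_i^\dagger\,\Lambda^\dagger\big(|i\rangle\langle i|\otimes|+_G\rangle\langle+_G|\big)\,U_i .$$

Then $0\le T\le I$, and the success probability is ${\rm tr}\,T\rho_{AB}^{\otimes n}$. The state $\sigma^{\otimes n}$ commutes with each $U_i$, and $\Lambda(\sigma^{\otimes n})$ is diagonal. Hence ${\rm tr}\,T\sigma^{\otimes n}=1/(NG)$. By the strong converse to the quantum Stein lemma [15], the success probability tends to zero if $r+R>S(\rho_{AB}\|\sigma)=\chi+C_{\rm re}(\rho_B)$.

For achievability we adapt the decoupling method of Refs. [2,16]. Take $r<\chi$ (or $N=1$) and $r+R<\chi+C_{\rm re}(\rho_B)$. Choose a dense coding code with vanishing error and decoding POVM $\{E_i\}$. Compose every encoding with one common Haar-random unitary on $A^n$, and rotate the POVM accordingly.

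Replace $\rho_{AB}^{\otimes n}$ by its normalized projection $\tilde\rho$ onto the typical subspace. This changes all probabilities by $o(1)$. For large $n$ we have $\tilde\rho\le2\rho_{AB}^{\otimes n}$ and ${\rm rank}\,\tilde\rho\le2^{n(S(\rho_{AB})+\delta)}$.

Let $|\Omega\rangle=\sum_u|u\rangle|\omega_u\rangle_F$ purify the average encoded state, where $u=(x,y)$ labels the basis of $A^nB^n$. We take $F$ to consist of a copy of the message and a purifying system for $\tilde\rho$, so that $|F|\le N2^{n(S(\rho_{AB})+\delta)}$. Put $p(u)=\|\omega_u\|^2$.

Call $u$ typical if $y$ has probability at most $2^{-n(H(Y)-\delta)}$ in $\rho_B^{\otimes n}$. The atypical $u$ have total weight $\varepsilon_n\to0$. The second moment of the Haar measure gives $\mathbb E\sum_xp(x,y)^2\le2d^{-n}p(y)^2$, so

$$\mathbb E\sum_{u\ {\rm typical}}p(u)^2\le4\cdot2^{-n(\log d+H(Y)-\delta)} .$$

Assign to each $u$ an independent uniform label $g(u)\in\{1,\dots,G\}$. Let $\Pi_j$ project onto the $u$ with $g(u)=j$, and let $\Omega_j=\sum_{g(u)=j}|\omega_u\rangle\langle\omega_u|$. Put $\eta=\sum_j\|\Omega_j-\Omega_F/G\|_1$.

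The atypical terms contribute at most $2\varepsilon_n$ to $\eta$. For each $j$, the typical part of $\Omega_j-\Omega_F/G$ has mean squared Hilbert–Schmidt norm at most $G^{-1}\sum_{\rm typical}p(u)^2$. Therefore

$$\mathbb E\,\eta\le2\varepsilon_n+2\sqrt{G|F|\,2^{-n(\log d+H(Y)-\delta)}},$$

which tends to zero for small $\delta$.

Fix choices for which $\eta\to0$. By Eq. (4) there are unitaries $V_j$ on $A^nB^n$ such that the isometry $W=\sum_j|j\rangle\otimes V_j\Pi_j$ satisfies

$$\langle+_G|\langle\Omega|W|\Omega\rangle\ge1-\eta/2 .$$

So applying $W$ and then measuring $\{E_i\}$ yields both the message and $|+_G\rangle$ with probability tending to one.

Write $E_i=\sum_k|e_{ik}\rangle\langle e_{ik}|$. The combined operation has Kraus operators $\sum_j|i,j\rangle\langle e_{ik}|V_j\Pi_j$. Each maps $|u\rangle$ to a multiple of $|i,g(u)\rangle$, so it is incoherent. ∎

The left side of Eq. (1) is thus exactly the optimal total rate of messages and cobits. For $\dim B=d$ it equals $2\log d-S(\rho_{AB})-[\log d-H(Y)]$, which gives Eq. (1) and its equality cases. In particular, Bob can always obtain $\chi$ bits and $C_{\rm re}(\rho_B)$ cobits from the same copies.

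### A new monotone

Define

$$\mathcal M(\rho_{AB})=2H(X)+2H(Y)-H(XY)=H(X)+H(Y)+I(X{:}Y).$$

This quantity is additive. It equals $1$ for a cobit and $3$ for a Bell pair.

**Theorem 2.** Let $\rho_{AB}$ be any state.

(a) If a separable incoherent operation produces $\rho_m$ with probability $P(m)$, then $\sum_mP(m)\mathcal M(\rho_m)\le\mathcal M(\rho_{AB})$.

(b) If such operations distill cobits at rates $R_A,R_B$ and Bell pairs at rate $e$, then

$$R_A+R_B+3e\le H(X)+H(Y)+I(X{:}Y). \tag{6}$$

At rates violating Eq. (6), the fidelity decays exponentially in $n$.

*Proof.* (a) We differentiate an interpolation inequality, following Hirschman's method for entropic uncertainty relations [17].

Purify the state as $|\psi\rangle=\sum_{x,y}|x,y\rangle|\psi_{xy}\rangle$, so that $\|\psi_{xy}\|^2=p(x,y)$. In the notation of Eq. (3), define the isometry

$$V|x,y\rangle=\sum_mk_m(x)l_m(y)\,|m,a_m(x),b_m(y)\rangle .$$

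Write $V|\psi\rangle=\sum_{m,a,b}|m,a,b\rangle|\phi_{mab}\rangle$ and $P(m,a,b)=\|\phi_{mab}\|^2$. Put

$$r_{mab}=\sum_{x,y}|V_{mab,xy}|\,p(x)p(y).$$

This number is positive whenever $P(m,a,b)>0$. Summing only over terms with $P(m,a,b)>0$ and $p(x,y)>0$, define

$$w(\zeta)=\sum\left(\frac{\sqrt{P(m,a,b)}}{r_{mab}}\cdot\frac{p(x)p(y)}{\sqrt{p(x,y)}}\right)^{\zeta}V_{mab,xy}\,\langle\phi_{mab}|\psi_{xy}\rangle .$$

On ${\rm Re}\,\zeta=0$, the function $w$ is a matrix element of $V$ between unit vectors, so $|w|\le1$. On ${\rm Re}\,\zeta=1$, the Cauchy–Schwarz inequality bounds each term by $P(m,a,b)|V_{mab,xy}|p(x)p(y)/r_{mab}$. These bounds sum to one.

By the three-lines theorem, $|w|\le1$ throughout the strip. Since $w(0)=1$, it follows that ${\rm Re}\,w'(0)\le0$. Evaluating the derivative with $V\psi=\phi$ and $V^\dagger\phi=\psi$ gives

$$\sum_{m,a,b}P(m,a,b)\log\frac{P(m,a,b)}{r_{mab}^2}\le\sum_{x,y}p(x,y)\log\frac{p(x,y)}{p(x)^2p(y)^2}=\mathcal M(\rho_{AB}). \tag{7}$$

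The form of Eq. (3) makes $r_{mab}$ factorize:

$$r_{mab}=\Big(\sum_{x:\,a_m(x)=a}|k_m(x)|p(x)\Big)\Big(\sum_{y:\,b_m(y)=b}|l_m(y)|p(y)\Big)=\sqrt{q_m}\;s_m(a)\,t_m(b).$$

Here $s_m$ and $t_m$ are probability distributions, and $\sqrt{q_m}=\sum_{a,b}r_{mab}$. Branches with $q_m=0$ annihilate the state and are omitted. By Cauchy–Schwarz and completeness,

$$\sum_mq_m\le\sum_{x,y}p(x)p(y)\sum_m|k_m(x)l_m(y)|^2=1 .$$

The left side of Eq. (7) equals

$$\sum_mP(m)\log\frac{P(m)}{q_m}+\sum_mP(m)\sum_{a,b}P(a,b|m)\log\frac{P(a,b|m)}{s_m(a)^2\,t_m(b)^2}.$$

The first sum is nonnegative. By Gibbs' inequality applied to $s_m$ and $t_m$, the inner sum in the second term is at least $\mathcal M(\rho_m)$. This proves (a).

(b) Use the same notation for $n$ copies, and let $\mathcal M$ denote the single-copy value. The target is $|\Gamma\rangle=|\Phi_D\rangle|+_{G_A}\rangle|+_{G_B}\rangle$. Suppose that $\log(D^3G_AG_B)\ge n(\mathcal M+\gamma)$ with $\gamma>0$. Set $\lambda=2^{n(\mathcal M/2+\gamma/4)}$ and $\kappa=2^{n\gamma/8}$.

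Split $\psi=\psi'+\psi''$, where $\psi'$ contains the terms with $\sqrt{p(x,y)}\le\lambda p(x)p(y)$. The logarithm in the middle of Eq. (7) is a sum of $n$ independent bounded variables of mean $\mathcal M$. Hence $\|\psi''\|$ is exponentially small.

Let $s_m(z)$ and $t_m(z)$ be the marginals on the label $z$ of $\Phi_D$. Split $\Gamma=\Gamma_m'+\Gamma_m''$, where $\Gamma_m'$ contains the $z$ with $s_m(z)\le\kappa/D$. At most $D/\kappa$ labels are excluded, so $\|\Gamma_m''\|^2\le1/\kappa$. Moreover,

$$\big\|\langle\Gamma_m'|K_m\otimes L_m|\psi'\rangle\big\|\le\frac{\lambda\sqrt{q_m}}{\sqrt{DG_AG_B}}\sum_{z:\,s_m(z)\le\kappa/D}s_m(z)t_m(z)\le\frac{\lambda\kappa\sqrt{q_m}}{\sqrt{D^3G_AG_B}} .$$

The fidelity is $f=\sum_m\|\langle\Gamma|K_m\otimes L_m|\psi\rangle\|^2$. The triangle inequality and $\sum_mq_m\le1$ give

$$\sqrt f\le\|\psi''\|+\kappa^{-1/2}+2^{-n\gamma/8}.\qquad∎$$

### Relating local coherence to the teleportation rate

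Alice holds an input of dimension $D=2^{nQ}$. She performs an arbitrary measurement on it and on $A^n$, and sends the outcome to Bob. By an incoherent operation, Bob must output the input together with $|+_G\rangle$, where $G=2^{nR}$. As in ordinary teleportation, communication is one-way.

Let $f$ be the fidelity with $|\Phi_D\rangle|+_G\rangle$ when the input is half of $|\Phi_D\rangle$. Let $J=\max I(Z{:}Y)$, where $Z$ is the outcome of any measurement on $A$. The coherence of formation $C_f(\rho_B)$ is the least average of $C_{\rm re}$ over pure-state decompositions of $\rho_B$ [2,18]. If $\rho_{AB}$ is pure, Alice can steer Bob to any such decomposition, so

$$J=H(Y)-C_f(\rho_B).$$

**Theorem 3.** For every state $\rho_{AB}$ and every protocol,

$$\left(1-3\sqrt{1-f}\right)\log(D^2G)\le n\,[H(Y)+J]+5. \tag{8}$$

Hence $2Q+R\le H(Y)+J$. If $\rho_{AB}$ is pure, then also $Q+R\le H(Y)$, and a pair with $Q+R=H(Y)$ is achievable if and only if

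$$Q\le H(Y)-C_f(\rho_B). \tag{9}$$

*Proof.* Let $T$ be Alice's message, and let $Z$ be the basis label of the reference half of $\Phi_D$. Before Bob acts, the average of $\mathcal M$ for the state of the reference and $B^n$ is

$$H(Z|T)+H(Y^n|T)+I(Z{:}Y^n|T)\le\log D+nH(Y)+I(ZT{:}Y^n).$$

The $Y_i$ are independent, so $I(ZT{:}Y^n)=\sum_iI(ZTY^{i-1}{:}Y_i)$. Each term is at most $J$, because $(Z,T,Y^{i-1})$ is the outcome of a measurement on $A_i$ and an independent ancilla.

The target has $\mathcal M=\log(D^3G)$. By continuity of its three entropies, an output at trace distance $\delta$ from the target has

$$\mathcal M\ge\log(D^3G)-3\delta\log(D^2G)-5 .$$

The average of $\delta$ over all outcomes is at most $\sqrt{1-f}$. Theorem 2(a), applied to Bob's operation for each value of $T$, now gives Eq. (8).

Let $\rho_{AB}$ be pure. Alice can keep the reference and measure it in the Fourier basis. After a phase correction, Bob then has cobits at rate $Q+R$. This rate is at most $H(Y)$ [8]. On the line $Q+R=H(Y)$, the bound $2Q+R\le H(Y)+J$ becomes Eq. (9).

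It remains to achieve $(Q,R)=(J,C_f)$, since the rest of the segment follows by teleporting cobits. We use a one-way form of the protocol of Ref. [6], applied to an optimal decomposition $\{p_z,\varphi_z\}$ of $\rho_B$.

Alice brings each copy to the form $\sum_z\sqrt{p_z}|z\rangle|\varphi_z\rangle$. She measures the type class $\mathcal T$ of the sequence $\mathbf z$, which is typical with high probability. By the constant-composition coding theorem [19], $\mathcal T$ contains a code $\mathcal C$ of size $D=\lfloor2^{n(J-\delta)}\rfloor$ for the channel $|\langle y|\varphi_z\rangle|^2$, with a decoder $g$ of vanishing error.

Alice next measures the Kraus operators $\sqrt{|\mathcal T|/(D\,n!)}\;P_{\pi\mathcal C}$. Here $\pi$ runs over permutations of the copies, and $P_{\pi\mathcal C}$ projects onto the permuted code. These operators are complete on $\mathcal T$ by symmetry. After undoing $\pi$, the parties share $D^{-1/2}\sum_{\mathbf z\in\mathcal C}|\mathbf z\rangle|\varphi_{\mathbf z}\rangle$.

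Bob writes $g(\mathbf y)$ into an ancilla. Controlled on it, he permutes his systems so as to sort the decoded word into a fixed word $\mathbf z^*$. Both steps are incoherent. The overlap of the result with $|\Phi_D\rangle|\varphi_{\mathbf z^*}\rangle$ equals the probability of correct decoding.

Bob distills cobits from the product state $\varphi_{\mathbf z^*}$ at a rate approaching $C_f$ [2]. Standard teleportation through $\Phi_D$ needs only shifts and phases on his side. ∎

For a pure state, $E+C_{\rm re}(\rho_B)=H(Y)$. Theorem 3 shows that the pair $(Q,R)=(E,C_{\rm re}(\rho_B))$ is achievable exactly when $C_f(\rho_B)=C_{\rm re}(\rho_B)$. For a qubit, this holds only if $\rho_B$ is pure or diagonal [2]. So, in contrast to dense coding, the two terms of the static relation generally cannot both be obtained.

As an example, take the states studied in Ref. [3],

$$\cos\theta\,\frac{|00\rangle+|11\rangle}{\sqrt2}+\sin\theta\,\frac{|01\rangle+|10\rangle}{\sqrt2}.$$

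With $h$ the binary entropy, $H(Y)=1$, $E=h\big(\tfrac{1+\sin2\theta}{2}\big)$ and $C_f(\rho_B)=h(\sin^2\theta)$ [18]. The best one-way teleportation rate therefore lies between $1-h(\sin^2\theta)$ and $1-\frac12h(\sin^2\theta)$. For small $\theta\ne0$ this is strictly below $E=1-O(\theta^2)$, even if Bob keeps no coherence.

### Relating local coherence to the distillation of Bell pairs

Let $e_{\max}(\Psi)$ be the largest rate of Bell pairs distillable from a pure state $\Psi$ by LICC. A *Hadamard state* has the form

$$|\Xi_U\rangle=d^{-1/2}\sum_{x,y}U_{xy}|x,y\rangle,$$

where $U$ is a $d\times d$ unitary with all $|U_{xy}|=d^{-1/2}$. The simplest is $(|0\rangle|+\rangle+|1\rangle|-\rangle)/\sqrt2$.

**Theorem 4.** Every entangled pure state satisfies

$$\frac23E\;\le\;\frac{E\,H(XY)}{E+H(XY)-I(X{:}Y)}\;\le\;e_{\max}\;\le\;\min\Big\{E,\frac{\mathcal M}{3}\Big\}. \tag{10}$$

Moreover, $e_{\max}=\frac23E$ if and only if the state is a Hadamard state, after unused basis vectors are deleted.

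*Proof.* The upper bounds follow from the monotonicity of entanglement and Theorem 2(b). For the lower bound, we use some copies to provide coherent communication in the sense of Harrow [20], and spend it on the other copies.

*Step 1: a standard basis on one side.* This step is a version of the entanglement distillation result of Ref. [6]. Project $\Psi^{\otimes n}$ onto Bob's typical subspace and normalize. The state changes by $o(1)$, and its marginal $\tilde\rho$ obeys ${\rm tr}\,\tilde\rho^2\le2^{-n(E-\delta/2)}$ for large $n$. Let $D=\lfloor2^{n(E-\delta)}\rfloor$.

Consider $L=\sum_ys(y)|g(y)\rangle\langle y|$, where the labels $g(y)\in\mathbb Z_D$ and the cube roots of unity $s(y)$ are independent and uniform. Since $\mathbb E\,L^\dagger L=I$, these operators, weighted by the square roots of their probabilities, form an incoherent instrument. Bob performs it and announces the outcome.

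The operator $\tau=L\tilde\rho L^\dagger$ has $\mathbb E\,\tau=I/D$. Only paired phases survive in the average of ${\rm tr}\,\tau^2$, so

$$\mathbb E\,{\rm tr}\,\tau^2=\frac1D\sum_{y\ne y'}\tilde\rho_{yy}\tilde\rho_{y'y'}+\sum_{y,y'}|\tilde\rho_{yy'}|^2\le\frac1D+{\rm tr}\,\tilde\rho^2 .$$

Hence $\mathbb E\|\tau-I/D\|_1\le\sqrt{D\,{\rm tr}\,\tilde\rho^2}\to0$. By Eq. (4) and Jensen's inequality, the output has average fidelity tending to one with a state

$$|\Theta\rangle=D^{-1/2}\sum_j|\theta_j\rangle|j\rangle .$$

The vectors $\theta_j$ are orthonormal and depend on the announced outcome.

*Step 2: coherent copying.* Let Alice hold a further register with basis $|w\rangle$, $w\in\mathbb Z_D$. She applies the incoherent Kraus operators

$$\sum_w|w\rangle\langle w|\otimes\langle\theta_{w+m}|,\qquad m\in\mathbb Z_D,$$

completed by a destructive measurement on the orthogonal complement of the $\theta_j$. Bob subtracts $m$ from his label. This consumes $\Theta$ and implements $|w\rangle_A\mapsto|w\rangle_A|w\rangle_B$. By symmetry, each copy of $\Psi$ supplies $E$ bits of such copying in a direction of our choice.

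*Step 3: exchanging hashes.* Take $n$ further copies, $\sum_{x,y}\psi(x,y)|x\rangle|y\rangle$. By the Slepian–Wolf theorem [19], there are hashes $u(x)$ and $v(y)$ of rates $H(X|Y)+\delta$ and $H(Y|X)+\delta$. Their decoders $\hat x(y,u)$ and $\hat y(x,v)$ are both correct with probability tending to one.

Each party computes its hash, copies it to the other by Step 2, and uncomputes its own copy. Alice then applies the incoherent isometry $|x,v\rangle\mapsto|x,\hat y,v-v(\hat y)\rangle$, and Bob applies the analogous one. The overlap of the result with

$$\sum_{x,y}\psi(x,y)\,|x,y,0\rangle_A|x,y,0\rangle_B$$

is the probability that both decoders are correct.

The Schmidt bases of this state are the fixed bases. Entanglement concentration [21] therefore needs only diagonal measurements, phases and relabellings. It yields $n[H(XY)-o(1)]$ Bell pairs.

As $\delta\to0$, the number of copies used is $n\big[1+(H(X|Y)+H(Y|X))/E\big]$. Since $H(X|Y)+H(Y|X)=H(XY)-I(X{:}Y)$, this proves the middle inequality of Eq. (10).

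The first inequality of Eq. (10) rearranges to $H(X)+H(Y)+I(X{:}Y)\ge2E$. It holds because $H(X),H(Y)\ge E$. Equality requires both marginals to be diagonal and $X,Y$ to be independent.

In that case the two supports have the same size $d$. The matrix $\psi(x,y)/\sqrt{p(x)}$ is then unitary, with squared moduli $p(y)$. Its columns have unit norm, so $p(y)=1/d$, and likewise $p(x)=1/d$. Thus the state is a Hadamard state. Conversely, a Hadamard state has $\mathcal M=2E$, so $e_{\max}=\frac23E$. ∎

Theorem 4 answers the question of Ref. [6]. A maximally entangled $d\times d$ state has $\mathcal M=2\log d+I(X{:}Y)$. It therefore gives $\log d$ Bell pairs per copy only if it already equals $\Phi_d$ up to permutations and phases.

The loss of one third is also typical. For a Haar-random $d\times d$ pure state, $\mathbb E\,{\rm tr}\rho_A^2=2d/(d^2+1)$ and $\mathbb E\sum p(x,y)^2=2/(d^2+1)$. By Jensen's inequality, the means of $E$ and $H(XY)$ are at least $\log d-1$ and $2\log d-1$. Eq. (10) then gives

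$$\tfrac23(\log d-1)\le\mathbb E\,e_{\max}\le\tfrac13(2\log d+1).$$

We finally show that $\mathcal M$ completes the known monotones on a large class of states. Fix $U$. Let $\mathcal S_U$ consist of the tensor products of the four blocks in the table below, up to local permutations, local phases and ancillas in basis states. The entries are in units of $\log d$.

| Quantity $\mu$ | $\Phi_d$ | $\Xi_U$ | $+_d$ at $A$ | $+_d$ at $B$ |
|---|---|---|---|---|
| $E$ | 1 | 1 | 0 | 0 |
| $H(X)$ | 1 | 1 | 1 | 0 |
| $H(Y)$ | 1 | 1 | 0 | 1 |
| $H(XY)$ | 1 | 2 | 1 | 1 |
| $H(X)+H(Y)-E$ | 1 | 1 | 1 | 1 |
| $\mathcal M$ | 3 | 2 | 1 | 1 |

**Theorem 5.** For $\Psi,\Psi'\in\mathcal S_U$, the optimal asymptotic LICC rate from $\Psi$ to $\Psi'$ is $\min_\mu\mu(\Psi)/\mu(\Psi')$. The minimum runs over the six quantities in the table for which $\mu(\Psi')>0$. If $U$ is the $2\times2$ Hadamard matrix, $\mathcal S_U$ contains every bipartite stabilizer state of qubits.

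*Proof.* The first five quantities are known not to increase on average on pure states [1,6,8]. Indeed, an incoherent instrument of Alice does not increase $E$, $C_{\rm re}(\rho_A)$, $H(Y)$ or $H(XY)$ on average, and the other two quantities are $E+C_{\rm re}(\rho_A)$ and $H(Y)+C_{\rm re}(\rho_A)$. The same holds for Bob. Theorem 2(a) covers $\mathcal M$. All six are additive linear combinations of entropies, so continuity gives the upper bound on the rate.

For achievability we use discarding and the following exact moves, together with their mirror images.

1. $\Phi_d\to(+_d)_A$. Bob measures in the Fourier basis, and Alice corrects the phases.
2. $\Phi_d\otimes(+_d)_A\to\Xi_U$. Let $x$ label Alice's $|+_d\rangle$ and $y$ her half of $\Phi_d$. She applies the phases $\sqrt d\,U_{xy}$ and measures the $y$ register in the Fourier basis. Bob corrects the phases.
3. $\Xi_U\otimes(+_d)_A\to\Phi_d$. The state $\Xi_U$ has the form $\Theta$, so Step 2 copies the label of $|+_d\rangle$ to Bob.
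4. $\Xi_U\otimes\Xi_U\to\Phi_d\otimes(+_d)_B$. One copy is used to copy Alice's label $x$ of the other to Bob. He now holds both $x$ and $y$ and removes the phases $\sqrt d\,U_{xy}$.

Assign weights $(\phi,\xi,a,b)$ to the four blocks. No move increases the total weight exactly when the weights are nonnegative and

$$\phi\ge\max(a,b),\qquad|\phi-\xi|\le\min(a,b),\qquad2\xi\ge\phi+\max(a,b).$$

Every such weight vector is a nonnegative combination of rows of the table. To see this, suppose $a\ge b$. Subtracting $(a-b)(1,1,1,0)$ preserves the inequalities and makes the last two weights equal. If they are zero, what remains is a multiple of $(1,1,0,0)$. Otherwise scale them to one. The allowed $(\phi,\xi)$ then form the convex hull of $(1,1)$, $(1,2)$ and $(3,2)$, plus nonnegative multiples of $(1,1)$. The case $b\ge a$ is symmetric.

Let $v$ and $v'$ count the blocks of $\Psi$ and $\Psi'$, and let $\tau$ be the claimed rate. Every admissible weight vector is nonnegative on $v-\tau v'$. By Farkas' lemma, $\tau v'-v$ is a nonnegative combination of the net changes of the moves.

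Carry out $n$ times this combination in $k$ equal stages. Between stages, the stock of blocks is a convex combination of $nv$ and $n\tau v'$, up to rounding. A reserve of $O(n/k+k)$ blocks of each kind therefore makes every move possible.

If $\Psi$ is entangled, the moves produce every block from a bounded number of copies of $\Psi$, so the reserve costs $O(n/k+k)$ extra copies. Letting $n\to\infty$ and then $k\to\infty$ gives the rate $\tau$. If $\Psi$ is a product state, either $\tau=0$ or discarding suffices.

It remains to treat stabilizer states. Such a state has amplitudes proportional to $i^{\ell}(-1)^{q}$ on an affine binary subspace, where $\ell$ is linear and $q$ is quadratic [22]. Local bit flips make the subspace linear.

Choose a basis of the subspace that extends bases of its two purely local subspaces. Local invertible linear maps then bring it to the form $\{(z,u,0;\,z,v,0)\}$. The phase factors into a function of $(z,u)$, a function of $(z,v)$, and $(-1)^{u^{\mathsf T}Cv}$ for a binary matrix $C$.

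The first two factors are removed locally. Linear changes of $u$ and $v$ make $C$ diagonal. What remains is a product of Bell pairs, two-qubit Hadamard states and cobits. ∎

Taking Bell pairs and cobits as the target, the full distillation region of every stabilizer state is

$$e\le E,\qquad R_A+e\le H(X),\qquad R_B+e\le H(Y),$$

$$R_A+R_B+e\le H(X)+H(Y)-E,\qquad R_A+R_B+3e\le H(X)+H(Y)+I(X{:}Y).$$

The constraint from $H(XY)$ is redundant here because $I(X{:}Y)\le E$. For example, moves 4 and 3 turn three copies of $(|0\rangle|+\rangle+|1\rangle|-\rangle)/\sqrt2$ into exactly two Bell pairs. No protocol achieves a higher rate.

## Discussion

We have given operational forms of the two complementarity relations of Ref. [3]. In dense coding, the capacity and the local coherence can always be obtained together, and their sum is the exact total rate. In one-way teleportation with a pure resource, the one-for-one exchange between qubits and cobits stops at $Q=H(Y)-C_f(\rho_B)$. Beyond that point each further qubit costs at least two cobits. When both parties are incoherent, between two thirds and all of the entanglement of a pure state can be converted into Bell pairs, and both extremes occur.

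The direction of communication matters. Step 1 of Theorem 4 shows that one message from Bob to Alice restores the teleportation rate $E$, whereas Theorem 3 rules this out for some pure states without such a message.

Our converse bounds in Theorems 2–5 use the incoherent operations of Ref. [1], and we make no claim for larger classes. We have not determined $e_{\max}$ for a general pure state, or the teleportation region beyond the point in Eq. (9). Eqs. (8) and (10) bound these quantities, and their exact values remain open.
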